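\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\half}{\tfrac12}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title{\bf Spin Calogero-Moser systems on arbitrary\\ symplectic leaves and momentum levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rational, trigonometric and elliptic spin Calogero-Moser
systems of Li and Xu are Liouville integrable on every symplectic leaf of
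their constraint set, for every simple Lie algebra and every spin orbit.
We then remove the constraint and determine all levels of the momentum map
at which the reduced system is integrable. At each of the remaining levels,
no complete commuting family of meromorphic integrals exists.
\end{abstract}

\noindent{\bf Syst\`emes de Calogero-Moser \`a spins: feuilles symplectiques
et niveaux du moment arbitraires}

\smallskip
\noindent{\bf R\'esum\'e.} Nous d\'emontrons l'int\'egrabilit\'e de ces
syst\`emes sur toutes les feuilles symplectiques de l'ensemble des
contraintes, et nous d\'eterminons les niveaux du moment o\`u le syst\`eme
r\'eduit est int\'egrable.

\medskip
\noindent{\bf Version fran\c caise abr\'eg\'ee}

\smallskip
Le long d'une famille isospectrale, la forme de Kirillov-Kostant d\'epend
holomorphiquement du param\`etre spectral, m\^eme lorsque l'orbite change
(Proposition \ref{pro:hol}). Il en r\'esulte que les invariants spectraux
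forment une famille compl\`ete sur chaque feuille (Th\'eor\`eme A). Au niveau
$\mu$, le syst\`eme est int\'egrable si et seulement si $\mu$ est orthogonal
aux composantes irr\'eductibles de rang au moins deux du syst\`eme des racines
qui figurent dans le potentiel (Th\'eor\`eme B). L'obstruction provient de la
monodromie autour d'une collision.

\section{Introduction}

Calogero-Moser particles with internal degrees of freedom go back to Gibbons
and Hermsen \cite{GH}. Li and Xu \cite{LX1,LX2} attached such a system to each
of the dynamical $r$-matrices with spectral parameter classified in \cite{EV}.
Their main theorem gives the Poisson brackets of the Lax operator $L$. As in
the case of $\mathfrak{sl}(n)$ \cite{BAB}, these contain an anomaly, which
vanishes on a set $\Sigma$ defined by linear conditions on the momentum map
$J$ of the Cartan subgroup. Thus the invariants of $L$ are in involution on
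$\Sigma$. This leaves two questions: whether there are enough of them, and
whether the system can be integrable away from $\Sigma$.

Li and Nie \cite{LN} answered the first question on the generic symplectic
leaves of $J^{-1}(0)/H$, by counting integrals with the exponents of the Lie
algebra. On smaller leaves the integrals satisfy relations, and that count does
not apply. For the closely related meromorphic Hitchin systems, integrability is
known for regular or closed residue orbits (see \cite[Theorem 2.4]{HM}), in the
parahoric setting \cite{BKV}, and, by recent work of Lee and Lee \cite{LL}, for
arbitrary orbits of $GL(n)$. The rational and trigonometric models are also
degenerately integrable \cite{Re}; see \cite{CJRX} for singular strata in the
compact case. As for the second question, the anomaly only obstructs the
commutativity of one particular family of functions. We know of no earlier
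result which excludes other families.

In this Note we answer both questions. Theorem A states that the invariants of
$L$ are complete on every leaf in $\Sigma$, with no condition on the spin orbit
or on the stabilizer in $H$. In the trigonometric and elliptic cases all their
fibres are Lagrangian. Theorem B states that the system is integrable at the
level $J=\mu$ exactly when $\mu$ is orthogonal to each irreducible component of
rank at least two of the root system occurring in the potential. At such a level
it is integrable on all leaves. In particular, in rank at least two the elliptic
system is integrable at $\mu=0$ and at no other level.

We make two comments on the proofs. First, we never count integrals. We show
instead that their level sets are isotropic. Writing the symplectic form as a
residue in the spectral parameter is an idea of Krichever and Phong \cite{KP},
and proving isotropy by reduction to a Borel subalgebra is the method of
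Ginzburg \cite{Gi}. Proposition \ref{pro:hol} combines the two in a form valid
for all orbits. Secondly, the negative half of Theorem B follows the approach of
Ziglin \cite{Zi} and of Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. Our particular
solution consists of fixed points of $H$, where the reduced space is singular,
so we give the argument directly.

One question is left open. At a non-integrable level, individual leaves may
still be integrable, the leaf $\xi=\mu$ of free motion being a trivial example.
We do not classify these leaves.

\section{General construction}

In this section $\g$ is a complex reductive Lie algebra with a nondegenerate
invariant form $(\cdot,\cdot)$, $G$ is a connected reductive group with Lie
algebra $\g$, and $\h$ is a Cartan subalgebra with Cartan subgroup $H$. We write
$I(\g)$ for the algebra of invariant polynomials.

Let $Z$ be a connected complex manifold. A holomorphic map $A:Z\to\g$ is
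\emph{isospectral} if $f\circ A$ is constant for every $f\in I(\g)$. A fibre of
the invariants contains finitely many orbits \cite{Ko}. Hence $A$ takes values in
a single orbit on the connected dense open set where $\ad A$ has maximal rank.
On this set we let $\kappa[A]$ be the pull-back of the Kirillov-Kostant form
$([X,x],[Y,x])\mapsto(x,[X,Y])$. For a constant $c\neq0$ and a holomorphic map
$g:Z\to G$,
\begin{equation}\label{eq:gauge}
\kappa[cA]=c\,\kappa[A],\qquad
\kappa[\Ad_gA]=\kappa[A]-d(A,g^{-1}dg).
\end{equation}
For the second formula, write $dA=[X,A]$, note that
$d(\Ad_gA)=\Ad_g[X+g^{-1}dg,A]$, and use the Maurer-Cartan equation. If $A$ takes
values in a reductive subalgebra containing $\h$, then it is isospectral for that
subalgebra and $\kappa[A]$ may be computed there. Also, $\kappa$ is additive over
simple ideals, and the centre contributes nothing.

The following fact is classical (compare \cite[Theorem 3.3.7]{CG}).

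\begin{lem}\label{lem:borel}
If an isospectral map $A$ takes values in a Borel subalgebra $\fb$, then
$\kappa[A]=0$.
\end{lem}

\begin{proof}
It suffices to check this on some nonempty open set. There we may write
$A=\Ad_gx$, with $x\in\fb$ constant and $g$ taking values in one Bruhat cell. So
$g=nwb$, where $w$ is constant and $n,b$ are holomorphic maps to $[B,B]$ and $B$.
Since $\Ad_{wb}x=\Ad_{n^{-1}}A$ lies in $\fb$, it is orthogonal to $n^{-1}dn$.
Thus \eqref{eq:gauge} gives $\kappa[A]=\kappa[\Ad_bx]=-d(x,b^{-1}db)$. This
vanishes because $(x,[\fb,\fb])=0$.
\end{proof}

\begin{pro}\label{pro:hol}
Let $C$ be a Riemann surface and $A:C\times Z\to\g$ a holomorphic map such that
$A(z)=A(z,\cdot)$ is isospectral for every $z\in C$. Then each $\kappa[A(z)]$
extends to a holomorphic two-form on $Z$, and these forms depend holomorphically
on $z$.
\end{pro}

\begin{proof}
The assertion is local on $C$, so take a small disc centred at $z=0$. The map
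$\h\to\h/W$ is finite. Hence, after a substitution $z=t^m$ with $t$ in a disc $D$,
there is a holomorphic $\lambda:D\to\h$ such that $f(A(t^m,s))=f(\lambda(t))$ for
all $f\in I(\g)$ and $s\in Z$. Shrinking $D$, we may assume that the centralizer
$M$ of $\lambda(t)$ is independent of $t\neq0$. Let $\mathfrak z^\circ$ be the set
of elements of $\h$ with centralizer $M$. For $t\ne0$, the pair $(A,\lambda)$ lies
in one of the finitely many constructible sets
\[
Y_e=\{(\Ad_g(\nu+e),\nu):g\in G,\ \nu\in\mathfrak z^\circ\},
\]
where $e$ runs over representatives of the nilpotent orbits of $M$. The Zariski
closure $Y$ of the image of $(A,\lambda)$ is irreducible, so some $Y_e$ contains a
dense open subset of $Y$. Fix this $e$.

The Jacobson-Morozov parabolic subgroup of $e$ in $M$ contains the centralizer
$M_e$, and its nilradical contains $e$. Multiply it by the unipotent radical of a
parabolic subgroup of $G$ with Levi factor $M$. We obtain a parabolic subgroup
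$Q\supset M_e$ of $G$ such that the solvable radical $\mathfrak r$ of its Lie
algebra contains $\mathfrak z^\circ+e$. The centralizer of $\nu+e$ is $M_e$, so
$(\Ad_g(\nu+e),\nu)\mapsto gQ$ is a well-defined map $Y_e\to G/Q$. Its graph is
constructible, so it is regular on a dense open subset of $Y$. Composing with
$(A,\lambda)$ gives a meromorphic map from $D\times Z$ to $G/Q$. As $G/Q$ is
projective, this map is holomorphic outside an analytic set $E$ of codimension at
least two.

Near a point outside $E$, lift it to a holomorphic map $g$ with values in $G$.
Then $\Ad_{g^{-1}}A\in\mathfrak r$ generically, and hence everywhere. Since
$\mathfrak r$ lies in a Borel subalgebra, Lemma \ref{lem:borel} and
\eqref{eq:gauge} give
\[
\kappa[A(t^m)]=-d_Z(\Ad_{g^{-1}}A,\ g^{-1}d_Zg)
\]
for every $t$, including $t=0$. Note here that $E$ contains no open subset of
$\{t\}\times Z$. The right side is holomorphic in $(t,s)$. By the formula itself,
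it is independent of the lift and invariant under $t\mapsto e^{2\pi i/m}t$. It
extends across $E$ by Hartogs' theorem, and descends to the variable $z$.
\end{proof}

Applying this to $A(u)$ and to $w^dA(1/w)$, we obtain

\begin{cor}\label{cor:pol}
If $A(u)=A_0+uA_1+\dots+u^dA_d$ is isospectral for all $u\in\C$, then
$\kappa[A(u)]$ is a polynomial in $u$ of degree at most $d$. Its constant term is
$\kappa[A_0]$, and its coefficient of $u^d$ is $\kappa[A_d]$.
\end{cor}

Next let $\theta=\Ad_h$, $h\in H$, be an automorphism of finite order $m$, and put
$\epsilon=e^{2\pi i/m}$. Decompose $\xi=\sum_{j=0}^{m-1}\xi_{(j)}$ with
$\theta\xi_{(j)}=\epsilon^j\xi_{(j)}$, and set
$\xi(w)=\sum_{j=0}^{m-1}w^j\xi_{(j)}$. Part (1) below is due to Panyushev and
Yakimova \cite{PY}.

\begin{pro}\label{pro:twist}
{\rm(1)} The functions $f(\xi(w))$, for $f\in I(\g)$ and $w\in\C$, Poisson commute
with one another and with all functions of $\xi_{(0)}$.

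{\rm(2)} If they are all constant along a holomorphic map $\xi:Z\to\g$, then
$\kappa[\xi]=\kappa[\xi_{(0)}]$.
\end{pro}

\begin{proof}
(1) For $w\ne0$, the pull-back of the Lie-Poisson bracket by $\xi\mapsto\xi(w)$
has the form $\pi_0+w^{-m}\pi_\infty$, and $f(\xi(w))$ is one of its Casimirs.
Casimirs of two different members of a pencil commute for every member, in
particular for the original bracket at $w=1$. The remaining pairs $w,w'$ follow by
continuity. The functions are invariant under the fixed subalgebra of $\theta$,
which gives the last assertion.

(2) By Corollary \ref{cor:pol}, $\kappa[\xi(w)]$ is a polynomial in $w$ of degree
less than $m$. It is invariant under $w\mapsto\epsilon w$, because
$\xi(\epsilon w)=\theta\xi(w)$. So it is constant. Compare $w=1$ with $w=0$.
\end{proof}

\section{Spin Calogero-Moser systems}

From now on $\g$ is simple of rank $N$, $G$ is the adjoint group, and
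$\Delta=\Delta_+\cup\Delta_-$ is the root system. Choose root vectors with
$(e_\alpha,e_{-\alpha})=1$ and write $\xi=J+\sum_\alpha\xi_\alpha e_\alpha$, where
$J\in\h$. The systems of \cite{LX1} have Hamiltonians
\begin{equation}\label{eq:H}
\HH(q,p,\xi)=\half(p,p)-\half\sum_{\alpha\in\Delta'}
v(\alpha(q))\,\xi_\alpha\xi_{-\alpha},
\end{equation}
with $\Delta'\subset\Delta$ and $v$ as listed below. The phase space is
$X=U\times\h\times\g$, where $U\subset\h$ is the complement of the poles of the
potential. It carries the bracket $\{p_i,q_j\}=\delta_{ij}$ in orthonormal
coordinates, together with the plus Lie-Poisson bracket on $\g$. For an adjoint
orbit $\mathcal O$, the symplectic form on $U\times\h\times\mathcal O$ is
\[
\omega=dp\wedge dq+\kappa[\xi],\qquad dp\wedge dq=\sum_i dp_i\wedge dq_i .
\]
Rescaling the invariant form only rescales $\omega$ and $\HH$. Let
$\g'=\h\oplus\bigoplus_{\alpha\in\Delta'}\g_\alpha$, let $G'$ be the corresponding
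connected group, and let $\xi'$ be the component of $\xi$ in $\g'$.

\medskip\noindent{\bf I. Rational case.} Here $\Delta'=-\Delta'$ is closed under
addition of roots, $v(x)=x^{-2}$, and
\[
L(z)=P+\frac{\xi}{z},\qquad
P=p+\sum_{\alpha\in\Delta'}\frac{\xi_\alpha}{\alpha(q)}e_\alpha .
\]
The set $\Sigma$ is defined by $\alpha(J)=0$ for all $\alpha\in\Delta'$.

\medskip\noindent{\bf II. Trigonometric case.} Here $\Delta'$ consists of the roots
spanned by a subset of the simple roots, $v(x)=\sin^{-2}x+c$, and
$\Sigma=J^{-1}(0)$. On $\Sigma$, the Lax operator of \cite{LX1} is conjugate by
$e^{zq/3}$ to
\[
L(z)=P-i\xi_++i\xi_-+\xi\cot z,\qquad
P=p+\sum_{\alpha\in\Delta'}\cot\alpha(q)\,\xi_\alpha e_\alpha ,
\]
where $\xi_\pm=\sum_{\alpha\in\Delta_\pm\setminus\Delta'}\xi_\alpha e_\alpha$. Up to
functions of $J$ and $(\xi,\xi)$, the Hamiltonian displayed in \cite{LX1} has
$c=-2$, while the constant term of $\half(L,L)$ has $c=0$. We allow any $c\in\C$.

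\medskip\noindent{\bf III. Elliptic case.} Here $\Delta'=\Delta$, $v=\wp$,
$\Sigma=J^{-1}(0)$, and
\[
L(z)=p+\zeta(z)J+\sum_{\alpha\in\Delta}
\frac{\sigma(\alpha(q)+z)}{\sigma(\alpha(q))\sigma(z)}\,\xi_\alpha e_\alpha .
\]

The functions $f(L(z))$, $f\in I(\g)$, will be called the \emph{spectral
invariants}. They are $H$-invariant, and on $\Sigma$ they are generated by finitely
many of them. Their span contains the Casimirs $f(\xi)$ and, on $\Sigma$, the
Hamiltonian (with $c=0$ in Case II). The result of Li and Xu which we need is that
\emph{the spectral invariants Poisson commute at all points of $\Sigma$}
\cite[Theorems A and B]{LX1}, \cite[Section 3]{LX2}.

Put $X_\mu=J^{-1}(\mu)$. For $H$-invariant functions, the restriction of their
bracket to $X_\mu$ depends only on their restrictions to $X_\mu$. Fix an orbit
$\mathcal O$ and a subgroup $K\subset H$. The points of $U\times\h\times\mathcal O$
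with stabilizer exactly $K$ form an open subset of the fixed locus of $K$, hence a
symplectic manifold, on which $H/K$ acts freely. Its intersection with $X_\mu$ is
therefore a manifold, on which the kernel of $\omega$ is the tangent space to the
$H$-orbits.

\begin{defi}
A \emph{leaf at level $\mu$} is a connected component $S$ of such an intersection.
Let $2n(S)$ be the rank of $\omega$ on $S$. A family of $H$-invariant functions in
involution on $X_\mu$ is \emph{complete on $S$} if its differentials along $S$ have
generic rank $n(S)$. An analytic subset of $S$ is \emph{Lagrangian} if it has pure
codimension $n(S)$ and $\omega$ vanishes on its smooth part.
\end{defi}

The leaves partition $X_\mu$. Their local quotients by $H$ are the reduced
symplectic manifolds, including all those of \cite{LX2,LN}, and completeness is
Liouville integrability on these quotients.

\begin{lem}\label{lem:crit}
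Let $\mathcal F$ be a finite family of $H$-invariant holomorphic functions in
involution on $X_\mu$, and let $S^\circ$ be a dense open subset of a leaf $S$.
Suppose that $\omega$ vanishes on every connected submanifold of $S^\circ$ on which
$\mathcal F$ is constant. Then $\mathcal F$ is complete on $S$, and its fibres in
$S^\circ$ are Lagrangian.
\end{lem}

\begin{proof}
The Hamiltonian vector fields of $\mathcal F$ are tangent to $S$ and span isotropic
subspaces. So the generic rank $k$ of $\mathcal F$ on $S$ is at most $n(S)$. By
semicontinuity of fibre dimension, every component of every fibre has codimension
at most $k$. In $S^\circ$ these components are isotropic, so they have codimension
at least $n(S)$.
\end{proof}

\begin{pro}\label{pro:iso}
Let $(q,p,\xi):Z\to\Sigma$ be a holomorphic map along which all spectral invariants
are constant. In Case I, assume also that $P$ is regular semisimple in $\g$. Then
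$dp\wedge dq+\kappa[\xi]=0$ on $Z$.
\end{pro}

\begin{proof}
\emph{Case I.} By Corollary \ref{cor:pol}, $\kappa[\xi]$ is the coefficient of $u$
in $\kappa[P+u\xi]$. We compute this coefficient locally on $Z$. Since $P\in\g'$ is
regular semisimple, $P=\Ad_{g_0}\lambda_0$ with $g_0:Z\to G'$ and $\lambda_0\in\h$
constant and regular. For small $u$, the implicit function theorem gives
\[
P+u\xi=\Ad_{g(u)}\lambda(u),\qquad g(u)=e^{uT+O(u^2)}g_0,
\]
where $T:Z\to\g$, and $\lambda(u)=\lambda_0+u\lambda_1+\cdots\in\h$ is constant along
$Z$. To first order, $\xi=[T,P]+\Ad_{g_0}\lambda_1$. On the other hand,
$[q,P]=\xi'-J$, and $\ad P$ is invertible on $\g'^\perp$. So $\xi=[q+Y,P]+J$ for some
$Y:Z\to\g'^\perp$. On $\Sigma$ the element $J$ is central in $\g'$. Comparing
components in the kernel and the image of $\ad P$, we find that $J=\lambda_1$ is
constant and that $T-q-Y$ commutes with $P$. After multiplying $g(u)$ on the right by
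an $H$-valued function, we may take $T=q+Y$. By \eqref{eq:gauge},
$\kappa[P+u\xi]=-d(\lambda(u),g^{-1}dg)$, whose coefficient of $u$ is
\[
-d(J,g_0^{-1}dg_0)-d(P,dq+dY).
\]
The first term vanishes because $(J,[\g',\g'])=0$. Finally $(P,dY)=0$ and
$(P,dq)=(p,dq)$. Hence $\kappa[\xi]=-dp\wedge dq$.

\emph{Case II.} In the variable $u=\cot z$, the operator $L$ is a polynomial $A(u)$ of
degree one. It is isospectral for all $u\in\C$, by continuity at $u=\pm i$. So
Corollary \ref{cor:pol} gives
\[
\kappa[A(i)]-\kappa[A(-i)]=2i\,\kappa[\xi].
\]
We have $A(\pm i)=P\pm i\xi'\pm2i\xi_\mp$. Conjugation by a suitable one-parameter
subgroup of the centre of $G'$ contracts the last term to zero. It fixes the other
terms and does not change $\kappa$. Thus Proposition \ref{pro:hol} yields
$\kappa[A(\pm i)]=\kappa[P\pm i\xi']$. Since $\cot x\pm i=e^{\pm ix}/\sin x$ and $J=0$,
we have $P+i\xi'=\Ad_{e^{2iq}}(P-i\xi')$. By \eqref{eq:gauge}, the left side of the
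displayed equation is therefore $-2i\,dp\wedge dq$.

\emph{Case III.} By Proposition \ref{pro:hol}, $\kappa[L(z)]$ is holomorphic away from
the period lattice. The same proposition, applied to $zL(z)$, shows that
$\kappa[L(z)]=\kappa[\xi]/z+O(1)$ at $z=0$. Let $\ell$ be a period, with
$\zeta(z+\ell)=\zeta(z)+\eta$. As $J=0$, we have $L(z+\ell)=\Ad_{e^{\eta q}}L(z)$, and so
$\kappa[L(z+\ell)]=\kappa[L(z)]-\eta\,dp\wedge dq$. It follows that
$\kappa[L(z)]+\zeta(z)\,dp\wedge dq$ is an elliptic function of $z$ with at most one
simple pole modulo periods. Its residue $\kappa[\xi]+dp\wedge dq$ must vanish.
\end{proof}

In Case I, the discriminant of $P$ is a nonzero polynomial in $p$ for any fixed $q$
and $\xi$. So $P$ is regular semisimple on a dense open subset of every leaf. Lemma
\ref{lem:crit} and Proposition \ref{pro:iso} now give our first main result.

\begin{thmA}
In each of the three cases, the spectral invariants are complete on every leaf
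contained in $\Sigma$. In Cases II and III, all their fibres on such a leaf are
Lagrangian. In Case I, this holds on the dense open set where $P$ is regular
semisimple.
\end{thmA}

Some restriction on the fibres is needed in Case I. If $\Delta'=\emptyset$, then the
whole locus $p=0$ of a leaf is a fibre.

The case $\Delta'=\emptyset$ has a further consequence. Taking $q$ and $p$ constant in
Proposition \ref{pro:iso}, and arguing as in Lemma \ref{lem:crit}, we see that for
every regular semisimple $p$ the Mishchenko-Fomenko functions $f(p+u\xi)$ are complete
on every adjoint orbit. Bolsinov \cite{Bo} showed that they are complete on the orbit
of $x$ for some regular $p$ if and only if the centralizer of $x$ has index $N$. We
thus recover Elashvili's conjecture, that this index is always $N$. The proofs in
\cite{Ya,dG,CM} involve case-by-case verifications, and the argument above involves none.

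\section{Integrable levels of the momentum map}

Call $\mu\in\h$ \emph{admissible} if $\alpha(\mu)=0$ for every root $\alpha$ in an
irreducible component of $\Delta'$ of rank at least two.

We first record the dimension count at an arbitrary level. Consider the open subset of
$X_\mu$ where $\xi$ is regular and has trivial stabilizer in $H$. It is dense, since
$\mu+\sum_{\alpha\text{ simple}}e_\alpha$ has both properties \cite{Ko}. There, $X_\mu$
is transverse to the orbits, the $N$ basic Casimirs are independent, and the local
quotient by $H$ is a Poisson manifold of dimension $N+|\Delta|$ and rank $|\Delta|$. So
its Liouville integrability requires $n=N+|\Delta_+|$ independent functions in
involution, Casimirs included.

\begin{thmB}
For each of the Hamiltonians \eqref{eq:H} and each $\mu\in\h$, the following are
equivalent.
\begin{enumerate}
\item The level $\mu$ is admissible.
\item $\HH$ belongs to a finite family of $H$-invariant functions, polynomial in
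$(p,\xi)$, holomorphic in $q\in U$ and meromorphic in $q\in\h$, which is in involution
on $X_\mu$ and complete on every leaf at level $\mu$.
\item There are $n$ functionally independent $H$-invariant meromorphic functions on
$\h\times\h\times(\mu+\h^\perp)$ which are in involution with one another and with $\HH$.
\end{enumerate}
\end{thmB}

The implication $(2)\Rightarrow(3)$ follows from the dimension count, on adjoining the
Casimirs.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
We have $\Delta\cap\mathbb Z\Delta'=\Delta'$. Indeed, if a root $\beta$ is a sum of $k>1$
roots of $\Delta'$, then $(\beta,\alpha)>0$ for one summand $\alpha$. So $\beta-\alpha$ is
zero or a root, and we conclude by induction on $k$. Hence $\g'$ is the fixed algebra of
the common kernel in $H$ of the roots in $\Delta'$. Torsion points are Zariski dense in this
kernel. We therefore obtain a chain
\[
\g=\g^0\supset\g^1\supset\dots\supset\g^k=\g'
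\]
in which $\g^{j+1}$ is the fixed algebra in $\g^j$ of an element of $H$ of finite order.
For each step, take finitely many generators of the functions of Proposition
\ref{pro:twist}, evaluated on the component of $\xi$ in $\g^j$. The resulting family
$\mathcal F_1$ is in involution and commutes with every function of $(q,p,\xi')$. Moreover,
$\kappa[\xi]=\kappa[\xi']$ along any connected manifold on which $\mathcal F_1$ is constant.

Write $\g'=\mathfrak z\oplus\bigoplus_i\g_i$, with $\mathfrak z$ central and $\g_i$ simple,
and denote the components of $q,p,\xi'$ by superscripts. Then
$\HH=\half(p^{\mathfrak z},p^{\mathfrak z})+\sum_i\HH_i$, where $\HH_i$ is the Hamiltonian
\eqref{eq:H} for $\g_i$ and its full root system. Let $\mathcal F_2$ consist of
\begin{itemize}
\item the coordinates of $p^{\mathfrak z}$;
\item $\HH_i$ and $(\xi^i,\xi^i)$, for each $\g_i$ of rank one;
\item generators of the spectral invariants of $\g_i$, for each $\g_i$ of higher rank.
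\end{itemize}
For the ideals of higher rank, the component of $\mu$ is zero by admissibility. So
$\mathcal F=\mathcal F_1\cup\mathcal F_2$ is in involution on $X_\mu$. On $X_\mu$ the
Hamiltonian is a polynomial in $\mathcal F_2$, and we may adjoin it.

Let $S$ be a leaf. In Case I let $S^\circ$ be the dense open subset where the operators $P$
of the higher rank ideals are regular semisimple in those ideals. Otherwise let $S^\circ=S$.
On a connected submanifold of $S^\circ$ where $\mathcal F$ is constant,
\[
\omega=dp^{\mathfrak z}\wedge dq^{\mathfrak z}+\sum_i\bigl(dp^i\wedge dq^i+\kappa[\xi^i]\bigr).
\]
The first term vanishes, and the terms of higher rank vanish by Proposition \ref{pro:iso}.
For an ideal of rank one with roots $\pm\alpha$, both the Cartan component of $\xi^i$ and
$\xi_\alpha\xi_{-\alpha}$ are constant, and so is $\HH_i$. Thus each of $\xi^i$ and $(q^i,p^i)$
is confined to a curve, and the corresponding two-forms vanish. Now apply Lemma \ref{lem:crit}.
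\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Suppose that $F_1,\dots,F_n$ are as in (3) and that $\mu$ is not admissible. Choose a root
$\beta$ with $\beta(\mu)\neq0$ in a component of $\Delta'$ of rank at least two. That component
contains a root $\alpha\ne\beta$ with $(\alpha,\beta)>0$. So $\beta=\alpha+\gamma$ with
$\alpha,\gamma\in\Delta'\setminus\{\pm\beta\}$. We write $O_j$ for terms of order at least $j$ in
the root variables $\xi_\delta$, $\delta\in\Delta$. The equations of motion $\dot f=\{\HH,f\}$ are
\begin{equation}\label{eq:motion}
\dot q=p,\qquad \dot p=O_2,\qquad
\dot\xi=\Bigl[\sum_{\delta\in\Delta'}v(\delta(q))\,\xi_\delta e_\delta,\ \xi\Bigr].
\end{equation}
In all three cases $v$ is even, its poles have zero residue, and $v(x)=x^{-2}+O(1)$ at $x=0$.

\smallskip
\emph{Step 1: the monodromy around a collision.} Choose $q_*\in\ker\beta$ such that
$v(\delta(q_*))$ is finite for $\delta\in\Delta'\setminus\{\pm\beta\}$ and $v'(\alpha(q_*))\ne0$.
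Choose $p_0$ with $\beta(p_0)\neq0$. Then $x(t)=(q_*+tp_0,p_0,\mu)$ solves \eqref{eq:motion} for
$0<|t|\le\rho$, if $\rho$ is small. Put $x_0=x(\rho)$. Let $v_\delta(t)=v(\delta(q_*+tp_0))$ for
$\delta\in\Delta'$, let $v_\delta=0$ otherwise, and set
\[
\varphi_\delta(t)=-\delta(\mu)\int_\rho^tv_\delta\,dt .
\]
These functions are single-valued. They are holomorphic at $t=0$, except for
$\varphi_\beta=-\varphi_{-\beta}$, which has a simple pole with residue
$k=\beta(\mu)/\beta(p_0)^2\ne0$. The linearized flow $\Psi(t)$ on $X_\mu$ from $x_0$ to $x(t)$ is free
motion in $(q,p)$, and it multiplies $\xi_\delta$ by $e^{\varphi_\delta(t)}$.

Let $\Phi$ be the germ at $x_0$ of the flow once around the circle $|t|=\rho$. Write
$[e_\alpha,e_\gamma]=C_{\alpha\gamma}e_\beta$, with $C_{\alpha\gamma}\ne0$. Solving \eqref{eq:motion} to
second order, we find that the coefficient of $\xi_\alpha\xi_\gamma$ in $\xi_\beta\circ\Phi$ at $x_0$ is
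\begin{equation}\label{eq:period}
C_{\alpha\gamma}\oint e^{\psi}(v_\alpha-v_\gamma)\,dt,\qquad
\psi=\varphi_\alpha+\varphi_\gamma-\varphi_\beta .
\end{equation}
We can arrange that this is nonzero. Indeed, $\psi=-k/t+\psi_0+O(t)$ for a constant $\psi_0$. Since $v$ is
even and $\gamma(q_*)=-\alpha(q_*)$, we also have
$v_\alpha-v_\gamma=v'(\alpha(q_*))\beta(p_0)\,t+O(t^2)$. Replacing $(p_0,\rho)$ by
$(p_0/\varepsilon,\varepsilon\rho)$ changes the integral into
\[
\varepsilon\oint e^{\varepsilon\psi}(v_\alpha-v_\gamma)\,dt
=2\pi i\,\varepsilon e^{\varepsilon\psi_0}
\Bigl(\half\varepsilon^2k^2\,v'(\alpha(q_*))\,\beta(p_0)+O(\varepsilon^3)\Bigr).
\]
This is nonzero for small $\varepsilon>0$. We make such a replacement once and for all.

\smallskip
\emph{Step 2: a formal Hamiltonian for $\Phi$.} Work in $X$ near $x_0$. Let $\fm_j$ be the space of
$H$-invariant formal series $O_j$ in the root variables, with coefficients holomorphic in $(q,p,J)$. Then
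$\{\fm_j,\fm_l\}\subset\fm_{j+l-2}$. Parametrize the circle by $t(s)$, $0\le s\le1$, and factor out the free
motion, which returns to the identity. This exhibits $\Phi$ as the time-one map of the time-dependent Hamiltonian
\[
V_s=-\half\,t'(s)\sum_{\delta\in\Delta'}
v\bigl(\delta(q+(t(s)-\rho)p)\bigr)\,\xi_\delta\xi_{-\delta}.
\]
Put $W_s=\int_0^sV_{s'}\,ds'$. As $v$ has no residues, $W_0=W_1=0$. Let $\chi_s$ be the time-one flow of $W_s$.
It is defined near $x_0$, because that flow fixes all points with $\xi\in\h$. The path $\chi_s$ is a loop at the
identity, and it is generated by the average of $\partial_sW_s=V_s$ along the flow of $W_s$. The flow of $W_s$
preserves $J$, changes $q$ and $p$ by $O_2$, and changes each product $\xi_\delta\xi_{-\delta}$ by $O_3$. So this
average is congruent to $V_s$ modulo $\fm_3$. Composing the flow of $V_s$ with $\chi_s^{-1}$, we see that $\Phi$ is
also the time-one map of a time-dependent Hamiltonian in $\fm_3$. The Lie algebra $\fm_3$ is pronilpotent, so the
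Magnus expansion converges formally and gives $\Gamma\in\fm_3$ with
\[
f\circ\Phi=\exp(\{\Gamma,\cdot\})f
\]
for all holomorphic germs $f$.

Now restrict to $X_\mu$, with affine coordinates $y$ centred at $x_0$. Then $\Gamma\in\C[[y]]$ has no terms of degree
below three, and its cubic part $\Gamma^0$ involves only the root variables. The quadratic part of
$\xi_\beta\circ\Phi$ is $\beta(\mu)\,\partial\Gamma^0/\partial\xi_{-\beta}$. By Step 1, $\Gamma^0$ contains the monomial
$\xi_\alpha\xi_\gamma\xi_{-\beta}$. Therefore
\begin{equation}\label{eq:T}
\mathcal T\,\Gamma^0\neq0,\qquad\text{where}\quad
\mathcal T=\xi_\beta\frac{\partial}{\partial\xi_\beta}
-\xi_{-\beta}\frac{\partial}{\partial\xi_{-\beta}} .
\end{equation}

\smallskip
\emph{Step 3: $\Gamma$ depends on the integrals.} The $F_i$ are single-valued first integrals, so $F_i\circ\Phi=F_i$.
Write $F_i=f/g$ with holomorphic germs $f,g$ at $x_0$. In each degree in $y$, the series
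\[
g\,\exp(s\{\Gamma,\cdot\})f-f\,\exp(s\{\Gamma,\cdot\})g
\]
is a polynomial in $s$ which vanishes at all integers. Hence it vanishes identically, and $\{\Gamma,F_i\}=0$.

Over the fraction field of $\C[[y]]$, the covectors annihilating the $H$-orbits form a space of dimension $N+|\Delta|$,
on which the Poisson tensor has rank $|\Delta|$. The $dF_i$ span an isotropic subspace of the maximal possible dimension
$n$, which is therefore its own orthogonal. So it contains $d\Gamma$:
\begin{equation}\label{eq:wedge}
d\Gamma\wedge dF_1\wedge\dots\wedge dF_n=0 .
\end{equation}

The \emph{lowest part} of a meromorphic germ $f/g$ is the quotient of the lowest homogeneous terms of $f$ and $g$.
Ziglin's lemma \cite{Zi} (see also \cite{BCRS}) states that for $n$ functionally independent meromorphic germs at a point,
there are $n$ polynomials in these germs whose lowest parts are functionally independent. Replacing the $F_i$ by such
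polynomials, we may assume that their lowest parts $R_i$ at $x_0$ are independent. The lowest order term of
\eqref{eq:wedge} then gives
\begin{equation}\label{eq:low}
d\Gamma^0\wedge dR_1\wedge\dots\wedge dR_n=0 .
\end{equation}

\smallskip
\emph{Step 4: the essential singularity.} As $F_i$ is invariant under the flow, its lowest part at $x(t)$ is
$R_i(\Psi(t)^{-1}y)$. On the other hand, $F_i$ is a quotient of two functions holomorphic near the collision point $x(0)$.
Expanding these at $x(t)$, we get
\[
R_i(\Psi(t)^{-1}y)=a(t,y)/b(t,y)
\]
for small $t\ne0$, where $a$ and $b$ are polynomials in $y$ with coefficients holomorphic at $t=0$. The left side is a
rational function of $y$ and $w=e^{\varphi_\beta(t)}$, with coefficients holomorphic at $t=0$. Since $\varphi_\beta$ has a
pole, $w$ is transcendental over the field of meromorphic germs at $t=0$. So the identity remains true with $w$ as an
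independent variable. The right side does not involve $w$. Hence $R_i$ is invariant under
$(\xi_\beta,\xi_{-\beta})\mapsto(w\xi_\beta,w^{-1}\xi_{-\beta})$, that is, $\mathcal TR_i=0$.

By \eqref{eq:low}, $d\Gamma^0$ is a combination of the $dR_i$ with rational coefficients. So $\mathcal T\,\Gamma^0=0$, which
contradicts \eqref{eq:T}.
\end{proof}

\end{document}
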